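\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\title{On the regularity of the pressure field in the Br\"odinger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Bro}{\mathsf{Br\ddot{o}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
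\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Pb}[Thm]{Problem}

\begin{document}
\maketitle

\begin{abstract}
The Br\"odinger problem is the entropic version of Brenier's variational model for incompressible fluids. Baradat proved that its incompressibility constraint has a Lagrange multiplier, the pressure, in the space of distributions. We prove that on the torus of dimension $d\le 3$ this pressure is of class $C^\infty$ in $(0,1)\times\T^d$, for every positive diffusivity and every admissible endpoint coupling, with bounds that do not depend on the coupling. In every dimension, we prove that it belongs to $L^2_{\rm loc}((0,1);BV(\T^d))$, uniformly for small diffusivity, and that the optimal flow is given on interior time intervals by the Feynman--Kac formula with the pressure as potential.
\end{abstract}

\section*{Introduction}

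\paragraph{Motivations.} In Brenier's model \cite{bre89}, an incompressible fluid is a probability measure on paths with uniform time marginals. The joint law of the two endpoints is given, and the mean kinetic action is minimized. Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{aclz} replaced the action by the relative entropy with respect to Brownian motion. The resulting problem is known as the Br\"odinger, or Brenier--Schr\"odinger, problem. Formally, its solution is a mixture of Brownian bridges weighted by a common potential, the pressure, and the velocities of the particles obey equations of Navier--Stokes type. This description requires some regularity of the pressure, which is the subject of this paper.

\paragraph{The pressure field.} Without noise, the pressure was constructed as a distribution by Brenier \cite{bre93}. By the works of Brenier \cite{bre99} and Ambrosio--Figalli \cite{af08}, it belongs to $L^2_{\rm loc}((0,1);BV)$, and this is enough to show that almost every trajectory minimizes the corresponding Lagrangian action \cite{af09}. It need not be smooth, and it is conjectured to be semiconcave \cite{bre13}.

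With noise, less is known. In \cite{aclz}, and in \cite{gzh} for manifolds, the equations of motion are derived under the assumption that the solution is regular. Baradat \cite{bar} proved that the pressure exists as a distribution. He also predicted, without proof, that each bridge of the solution solves the Schr\"odinger problem in this potential \cite[Section~5]{bar}. Baradat and Monsaingeon \cite{bm} studied the small noise limit. Baradat and L\'eonard \cite{bl} expressed the density of the solution through an abstract additive functional, when there is no endpoint constraint or when only finitely many marginals are prescribed. Herry and Huguet \cite{hh} showed that for regular solutions this functional is the time integral of a function, and left open the existence of such solutions. A recent account of the subject can be found in \cite{cp}. To our knowledge, the theorem of \cite{bar} is the best unconditional result, and the pressure was not known to be a function.

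\paragraph{Statement of the Br\"odinger problem.} Let $\T^d=\R^d/\Z^d$, with its Lebesgue measure $\Leb$. Let $(X_t)$ be the canonical process on $C^0([0,1];\T^d)$. For $\nu>0$, let $R=R^\nu$ be the law of the Brownian motion with generator $\frac\nu2\Delta$ and initial law $\Leb$. We write $H$ for the relative entropy. A probability measure $\gamma$ on $\T^d\times\T^d$ is called \emph{admissible} if both its marginals are $\Leb$ and $H(\gamma|\Leb\otimes\Leb)<\infty$. A law $Q$ on paths is \emph{compatible} with $\gamma$ if $(X_0,X_1)$ has law $\gamma$ under $Q$. We write $Q_t$ for the law of $X_t$.

\begin{Pb}[$\Bro_\nu(\gamma)$]
Minimize $\nu H(Q|R)$ among the laws $Q$ that are compatible with $\gamma$ and incompressible, meaning that $Q_t=\Leb$ for all $t\in[0,1]$.
\end{Pb}

A solution of finite entropy exists exactly when $\gamma$ is admissible, and it is unique \cite{aclz}. We call it $P$. The main theorem of \cite{bar} states that there is a unique $p\in\mathcal D'((0,1)\times\T^d)$ with zero spatial mean such that
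\begin{equation}\label{eq.multiplier}
\nu H(Q|R)\ge \nu H(P|R)+\langle p,\varphi\rangle
\end{equation}
whenever $\varphi\in\mathcal D((0,1)\times\T^d)$ has zero spatial mean, $Q$ is compatible with $\gamma$, and $Q_t=(1+\varphi_t)\Leb$ for all $t$. This $p$ is \emph{the pressure} of $\Bro_\nu(\gamma)$.

\paragraph{Statement of the main result.} In the physical dimensions, this distribution is a smooth function.

\begin{Thm}\label{thm.main}
Let $d\le3$, $\nu>0$, and let $\gamma$ be admissible. The pressure of $\Bro_\nu(\gamma)$ belongs to $C^\infty((0,1)\times\T^d)$. Moreover, for all integers $k\ge0$ and all $\eps\in(0,1/2)$,
\[
\|p\|_{C^k([\eps,1-\eps]\times\T^d)}\le C(\nu,k,\eps),
\]
where the constant does not depend on $\gamma$.
\end{Thm}

\paragraph{Results in arbitrary dimension.} Theorem \ref{thm.main} follows from two statements that hold for all $d$. The first is the counterpart with noise of the results of \cite{bre99,af08,af09}.

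\begin{Thm}\label{thm.BV}
Let $d\ge1$, $0<\nu\le\bar\nu$, and let $\gamma$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item The pressure is a locally integrable function on $(0,1)\times\T^d$, and for all $\eps\in(0,1/2)$,
\begin{equation}\label{eq.BV}
\int_\eps^{1-\eps}\|p_t\|_{BV(\T^d)}^2\D t\le C(d,\bar\nu,\eps).
\end{equation}
\item For all $0<s<t<1$, there is a random variable $\mathsf A\ge0$ depending only on $(X_r)_{r\notin(s,t)}$ such that
\begin{equation}\label{eq.FK}
\frac{\mathrm dP}{\mathrm dR}=\mathsf A\,e^{W_{st}},\qquad W_{st}:=\frac1\nu\int_s^tp(r,X_r)\D r.
\end{equation}
\end{enumerate}
\end{Thm}

The second is a regularity criterion. It involves only the negative part $p^-$ of the pressure, and only its integrability in time. Let $h_t$ be the heat kernel of $\frac\nu2\Delta$ on $\T^d$, and set
\begin{equation}\label{eq.N}
N(t):=\int_0^1\|h_r*p_t^-\|_{L^\infty}\D r .
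\end{equation}

\begin{Thm}\label{thm.criterion}
Let $d\ge1$, $\nu>0$, and let $\gamma$ be admissible. If $N\in L^1_{\rm loc}(0,1)$, then $p\in C^\infty((0,1)\times\T^d)$. Its local $C^k$ norms are bounded in terms of $d$, $\nu$ and local $L^1$ norms of $N$.
\end{Thm}

The assumption holds if $p^-\in L^1_{\rm loc}((0,1);L^q)$ for some $q\ge1$ with $q>d/2$. When $d\le3$, it follows from \eqref{eq.BV}. As a consequence, we confirm the prediction of \cite[Section~5]{bar}. We write $Q^{x,y}$ for the law $Q$ conditioned on $(X_0,X_1)=(x,y)$.

\begin{Cor}\label{cor.phases}
Suppose that $d\le3$, or more generally that $N\in L^1_{\rm loc}(0,1)$. The following holds for $\gamma$-almost every $(x,y)$. On each interval $[s,t]\subset(0,1)$, the law $P^{x,y}$ is the unique minimizer of
\[
Q\longmapsto\nu H(Q|R)-\E_Q\int_s^tp(r,X_r)\D r
\]
among the laws on $C^0([s,t];\T^d)$ that have the same marginals as $P^{x,y}$ at times $s$ and $t$. Its density $\rho$ is smooth and positive in $(0,1)\times\T^d$. Together with its current velocity $c$ and its osmotic velocity $w=\frac\nu2\nabla\log\rho$, it solves in the classical sense
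\begin{equation}\label{eq.phases}
\partial_t\rho+\Div(\rho c)=0,\qquad \partial_tc+(c\cdot\nabla)c+(w\cdot\nabla)w+\frac\nu2\Delta w=-\nabla p .
\end{equation}
\end{Cor}

We do not know whether $N$ is always locally integrable when $d\ge4$. All our statements are interior in time, and the constants of Theorem \ref{thm.main} are not uniform as $\nu\to0$.

\paragraph{Ideas of the proof.} The bound \eqref{eq.BV} comes from the invariance of the problem under translations in space and time, as in \cite{bre99,af08}. In dimension three it gives $p\in L^2_tL^{3/2}_z$. This is far from the condition $p\in L^r_tL^q_z$ with $2/r+3/q<2$ required by linear parabolic theory, so a direct bootstrap is not available.

We proceed in two steps. First, \eqref{eq.BV} gives a lower bound for the Feynman--Kac kernel of $p$ between \emph{most} pairs of times. Incompressibility turns this into an upper bound, by Nash's argument \cite{nash} applied at the good times only. All the phases of the fluid are then comparable with a single Markov process. Second, the quotients of the phases by this process solve a parabolic system in which the pressure does not appear, and their boundedness is a scale invariant estimate for this system. We deduce their H\"older continuity by the methods of De Giorgi and Moser, in frames that follow the local mean of the drift as in Caffarelli--Vasseur \cite{cv}. Related linear results for divergence free drifts are proved in \cite{fv,nu,sssz}. Our drift is only controlled in a space-time $L^2$ Morrey sense, so we give a complete proof.

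\paragraph{Outline of the paper.} Section \ref{sec.prelim} collects the preliminaries. Theorem \ref{thm.BV} is proved in Section \ref{sec.BV}. Section \ref{sec.link} contains the bounds on the kernel and the reduction to a parabolic system. The regularity of this system is studied in Section \ref{sec.reg}, which ends with the proofs of Theorems \ref{thm.criterion} and \ref{thm.main}. Corollary \ref{cor.phases} is proved in Section \ref{sec.phases}.

\section{Notations and preliminary results}\label{sec.prelim}

\subsection{Functional spaces}
The space variable is called $z$, and measures on $\T^d$ are identified with their densities. We keep the same letter for a law on paths and for its restriction to a subinterval of times. The operator $\Delta^{-1}$ vanishes on constants and takes values in functions of zero mean. We set $\|\mu\|_*:=\|\Delta^{-d}\mu\|_{L^2(\T^d)}$. This seminorm is bounded and narrowly continuous on probability measures. For $\delta>0$, we call $\theta_\delta$ the density on $\T^d$ of $\delta\xi$, where $\xi$ is a standard Gaussian vector.

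For a compact interval $J\subset(0,1)$, let $\Y_J$ be the subspace of $H^1((0,1);H^d(\T^d))$ formed by the functions that have zero spatial mean and vanish at times outside $J$. Its norm $\|\cdot\|_\Y$ controls the uniform norm. By mollification, each element of $\Y_J$ is a limit of smooth elements of $\Y_{J'}$, for any $J'$ containing $J$ in its interior.

\subsection{Girsanov's theorem}
We use the following result of \cite{leo}. If $H(Q|R)<\infty$, there is an adapted process $V$, the \emph{drift} of $Q$, such that $X_t-X_0-\int_0^tV_r\D r$ is a Brownian motion of diffusivity $\nu$ under $Q$, and
\[
H(Q|R)=H(Q_0|R_0)+\frac1{2\nu}\E_Q\int|V_t|^2\D t .
\]
The same holds on any time interval, and for any initial law of the Brownian motion. If $Q'$ is a diffusion of diffusivity $\nu$ with bounded drift $\beta(t,X_t)$, subtracting $\E_Q[\log(\mathrm dQ'/\mathrm dR)]$ gives
\begin{equation}\label{eq.girsanov}
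H(Q|Q')\ge\frac1{2\nu}\E_Q\int|V_t-\beta(t,X_t)|^2\D t .
\end{equation}

\subsection{Preliminary results}
The first lemma is a variant of the construction of competitors in \cite{bre89,aclz}.

\begin{Lem}\label{lem.competitor}
Let $\gamma$ be admissible and $J=[s,t]\subset(0,1)$. There are $\delta_0,C>0$ such that for every smooth $\varphi\in\Y_J$ with $\|\varphi\|_\Y\le\delta_0$, some law $Q$ compatible with $\gamma$ has marginals $1+\varphi$ and satisfies $H(Q|R)\le C$.
\end{Lem}
\begin{proof}
Choose $\delta_0$ so that $|\varphi|\le1/2$. Let $Q'$ be the diffusion on $[s,t]$ with initial law $\Leb$ and drift $(\frac\nu2\nabla\varphi-\nabla\Delta^{-1}\partial_t\varphi)/(1+\varphi)$. By the Fokker--Planck equation its marginals are $1+\varphi$, and by Girsanov's theorem its entropy is bounded. Draw $(X_0,X_1)$ according to $\gamma$, independently of a path with law $Q'$, and fill $[0,s]$ and $[t,1]$ with Brownian bridges. Both $(X_0,X_s)$ and $(X_t,X_1)$ are uniform on $\T^d\times\T^d$, so the marginals outside $J$ are uniform by translation invariance. The resulting law has density
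\[
\frac{\gamma(X_0,X_1)}{h_s(X_s-X_0)\,h_{1-t}(X_1-X_t)}\,\frac{\mathrm dQ'}{\mathrm dR}
\]
with respect to $R$, and the heat kernels are bounded below.
\end{proof}

The second lemma is the only place where the restriction on the dimension is used.

\begin{Lem}\label{lem.kato}
If $d\le3$ and $u\in BV(\T^d)$ is nonnegative, then $\int_0^1\|h_r*u\|_{L^\infty}\D r\le C(\nu)\|u\|_{BV}$.
\end{Lem}
\begin{proof}
For $r\le1$ we have $h_r\le Cr^{-3/2}$. Since $BV(\T^d)$ embeds in $L^{3/2}$, every set $E$ of finite perimeter satisfies
\[
\int_0^1\|h_r*\1_E\|_{L^\infty}\D r\le\int_0^1\min(1,C|E|r^{-3/2})\D r\le C|E|^{2/3}\le C\|\1_E\|_{BV}.
\]
We take $E=\{u>\lambda\}$, integrate over $\lambda>0$ and use the coarea formula.
\end{proof}

\section{The pressure as a function of bounded variation}\label{sec.BV}
In this section we prove Theorem \ref{thm.BV}. We first relax incompressibility into a penalization, for which all computations are classical.

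\subsection{A penalized optimization problem}
\begin{Pb}\label{pb.pen}
Given an integer $n\ge1$, minimize $\nu H(Q|R)+\frac n2\int_0^1\|Q_t\|_*^2\D t$ among the laws $Q$ compatible with $\gamma$.
\end{Pb}
The entropy has narrowly compact sublevel sets and the penalty is continuous, so there is a minimizer $P^n$. Set $\bar\rho_t:=P^n_t$ and $p^n:=-n\Delta^{-2d}\bar\rho$. Since $4d-2>d$, we have $p^n\in C^0([0,1];C^2(\T^d))$. Compare $P^n$ with $(1-\lambda)P^n+\lambda Q$, use the convexity of the entropy and let $\lambda\to0$. For every $Q$ compatible with $\gamma$, this gives
\begin{equation}\label{eq.linearized}
\nu H(Q|R)-\E_Q\int_0^1p^n(t,X_t)\D t\ \ge\ \nu H(P^n|R)-\E_{P^n}\int_0^1p^n(t,X_t)\D t\ \ge\ \nu H(P^n|R).
\end{equation}
The last inequality holds because $-\int p^n\bar\rho=n\|\bar\rho\|_*^2$.

By the first inequality in \eqref{eq.linearized}, the bridge of $P^n$ between $x$ and $y$ is proportional to $\exp(\frac1\nu\int_0^1p^n(t,X_t)\D t)R^{x,y}$. Let $K^n$ be the fundamental solution of $\partial_t-\frac\nu2\Delta-p^n/\nu$, which is comparable with the heat kernel. The density of this bridge is
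\[
\rho(t,z)=\frac{K^n(0,x;t,z)\,K^n(t,z;1,y)}{K^n(0,x;1,y)}.
\]
We omit the dependence on $n,x,y$, and we set
\[
\psi:=\nu\log K^n(0,x;t,z),\quad\phi:=\nu\log K^n(t,z;1,y),\quad S:=\frac{\phi-\psi}2,\quad c:=\nabla S,\quad w:=\frac\nu2\nabla\log\rho .
\]
For fixed $n$, all these functions are smooth in $(0,1)\times\T^d$, with local bounds uniform in $(x,y)$. Indeed, if $p^n\in L^\infty_{\rm loc}C^k$, parabolic regularity bounds the two kernels in $L^\infty_{\rm loc}C^{k+1}$, so that $\bar\rho$ and $p^n$ belong to this space too. The time derivatives are then obtained by induction from the equations. We have $\nabla\phi=w+c$, $\nabla\psi=w-c$, and
\begin{gather}
\label{eq.HJ}-\partial_t\phi=\tfrac12|\nabla\phi|^2+\tfrac\nu2\Delta\phi+p^n,\qquad\partial_t\psi=\tfrac12|\nabla\psi|^2+\tfrac\nu2\Delta\psi+p^n,\\
\label{eq.FP}\partial_t\rho=-\Div(\rho c)=-\Div(\rho\nabla\phi)+\tfrac\nu2\Delta\rho=\Div(\rho\nabla\psi)-\tfrac\nu2\Delta\rho .
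\end{gather}
Adding the two equations in \eqref{eq.HJ} and taking the gradient shows that \eqref{eq.phases} holds with $p^n$ in place of $p$. For a quantity $u$ depending on $(t,z,x,y)$, we write $\av{u}(t):=\iint u\,\rho\D z\D\gamma(x,y)$.

\subsection{Uniform estimates}
In this subsection $\eps\in(0,1/2)$ is arbitrary, and $C$ depends only on $d$, $\bar\nu$ and $\eps$.

\begin{Lem}\label{lem.second}
We have
\[
\sup_{[\eps,1-\eps]}\av{|c|^2+|w|^2}+\int_\eps^{1-\eps}\av{|\partial_tc|^2+|\nabla c|^2+|\nabla w|^2}\D t\le C .
\]
\end{Lem}
\begin{proof}
\emph{Step 1: The action.} Let $Q$ be the following flow, taken from \cite{aclz}. The pair $(X_0,X_1)$ has law $\gamma$, the point $X_{1/2}$ is uniform and independent of it, and the three points are joined by Brownian bridges. This flow is incompressible. Since $h_1\le C\nu^{-d/2}$ and $h_{1/2}\ge(\pi\nu)^{-d/2}e^{-d/(4\nu)}$,
\[
\nu H(Q^{x,y}|R^{x,y})=\nu\int\log\frac{h_1(y-x)}{h_{1/2}(z-x)h_{1/2}(y-z)}\D z\le C .
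\]
We compare $P^n$ with $Q$ in Problem \ref{pb.pen}. The entropies of the endpoint laws cancel, and we get
\begin{equation}\label{eq.action}
\nu\int H\big((P^n)^{x,y}\big|R^{x,y}\big)\D\gamma+\frac n2\int_0^1\|\bar\rho_t\|_*^2\D t\le C .
\end{equation}
On $[0,1-\eps]$, the two bridges in \eqref{eq.action} have drifts $\nabla\phi$ and $\nu\nabla_z\log h_{1-t}(y-z)$. The latter is bounded by $C$, because for $z\in[-\frac12,\frac12]^d$ and $r\le1$,
\[
|\nu\nabla\log h_r(z)|\le\frac1r\sum_{k\in\Z^d}|z+k|\,e^{-(|z+k|^2-|z|^2)/(2\bar\nu)}\le\frac Cr .
\]
So \eqref{eq.girsanov} bounds $\int_0^{1-\eps}\av{|\nabla\phi|^2}$. Time reversal bounds $\int_\eps^1\av{|\nabla\psi|^2}$. Hence
\begin{equation}\label{eq.energy}
\int_\eps^{1-\eps}\av{|c|^2+|w|^2}\D t\le C .
\end{equation}

\emph{Step 2: The derivatives.} We use an infinitesimal form of the monotonicity identity of Lasry and Lions \cite{ll}. Let $\partial$ be one of $\partial_t,\partial_1,\dots,\partial_d$. Applying $\partial$ to \eqref{eq.HJ} and \eqref{eq.FP} and integrating by parts gives
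\[
\frac{\mathrm d}{\mathrm dt}\int\partial\rho\,\partial\phi=\int\rho|\nabla\partial\phi|^2-\int\partial\rho\,\partial p^n,\qquad
-\frac{\mathrm d}{\mathrm dt}\int\partial\rho\,\partial\psi=\int\rho|\nabla\partial\psi|^2-\int\partial\rho\,\partial p^n .
\]
We average these two identities and integrate with respect to $\gamma$:
\begin{equation}\label{eq.LL}
\frac{\mathrm d}{\mathrm dt}\iint\partial\rho\,\partial S\D z\D\gamma=\av{|\partial c|^2+|\partial w|^2}+n\|\partial\bar\rho\|_*^2 .
\end{equation}
Now $\int\partial_j\rho\,\partial_jS=-\int\rho\,\partial_jc_j$ and $\int\partial_t\rho\,\partial_tS=\int\rho\,c\cdot\partial_tc$. In both cases, the double integral in \eqref{eq.LL} is at most $\av{(1+|c|)|\partial c|}$ in absolute value. Multiply \eqref{eq.LL} by $\zeta(t)^2$, where $\zeta$ is a cutoff supported in $(\eps/2,1-\eps/2)$ and equal to $1$ on $[\eps,1-\eps]$. The Cauchy--Schwarz inequality and \eqref{eq.energy} give
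\begin{equation}\label{eq.H1}
\int\zeta^2\Big(\av{|\partial c|^2+|\partial w|^2}+n\|\partial\bar\rho\|_*^2\Big)\D t\le4\int|\zeta'|^2\av{(1+|c|)^2}\D t\le C .
\end{equation}

\emph{Step 3: The energy at fixed time.} By \eqref{eq.action} and \eqref{eq.H1} with $\partial=\partial_t$, we have $n\|\bar\rho_t\|_*^2\le C$ on $[\eps,1-\eps]$. By \eqref{eq.HJ} and \eqref{eq.FP},
\[
\frac{\mathrm d}{\mathrm dt}\av{|\nabla\phi|^2}=\nu\av{|\nabla^2\phi|^2}-2\int p^n\Big(\partial_t\bar\rho-\frac\nu2\Delta\bar\rho\Big)
=\nu\av{|\nabla^2\phi|^2}+\nu n\|\nabla\bar\rho\|_*^2+n\frac{\mathrm d}{\mathrm dt}\|\bar\rho\|_*^2 .
\]
Thus $\av{|\nabla\phi|^2}-n\|\bar\rho\|_*^2$ is nondecreasing. On $[\eps,1-\eps]$ it is at most its mean over $[1-\eps,1-\eps/2]$, which is bounded above by Step 1. This bounds $\av{|\nabla\phi|^2}$, and $\av{|\nabla\psi|^2}$ is treated by time reversal.
\end{proof}

\begin{Lem}\label{lem.Z}
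The vector field $Z^n:=\bar\rho\,\nabla p^n+\frac{\nu^2}4\nabla\Delta\bar\rho$ satisfies $\int_\eps^{1-\eps}\|Z^n_t\|_{L^1}^2\D t\le C$.
\end{Lem}
\begin{proof}
From $\rho w=\frac\nu2\nabla\rho$ we get $\rho\big((w\cdot\nabla)w+\frac\nu2\Delta w\big)=\frac{\nu^2}4\nabla\Delta\rho-\Div(\rho\,w\otimes w)$. Multiply the second equation of \eqref{eq.phases}, written with $p^n$, by $\rho$. Expanding the last divergence and integrating with respect to $\gamma$, we find
\[
Z^n=-\int\Big(\partial_tc+(c\cdot\nabla)c-(w\cdot\nabla)w-w\Div w-\frac2\nu|w|^2w\Big)\rho\D\gamma .
\]
For the cubic term we use the classical integration by parts $\av{|w|^4}=-\frac\nu2\av{\Div(|w|^2w)}$. With the Cauchy--Schwarz inequality, it gives $\av{|w|^4}\le C\nu^2\av{|\nabla w|^2}$. Therefore
\[
\|Z^n_t\|_{L^1}^2\le C\av{|\partial_tc|^2}+C\av{|c|^2+|w|^2}\,\av{|\nabla c|^2+|\nabla w|^2},
\]
and Lemma \ref{lem.second} applies.
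\end{proof}

\subsection{Proof of Theorem \ref{thm.BV}(i)}
Here $\nu$ and $\gamma$ are fixed and $n\to\infty$. By minimality,
\[
\nu H(P^n|R)+\frac n2\int_0^1\|\bar\rho_t\|_*^2\D t\le\nu H(P|R).
\]
So $(P^n)$ is relatively compact, and its limit points are competitors in $\Bro_\nu(\gamma)$. By lower semicontinuity of the entropy,
\begin{equation}\label{eq.conv}
H(P^n|R)\to H(P|R),\qquad n\int_0^1\|\bar\rho_t\|_*^2\D t\to0 .
\end{equation}
By \eqref{eq.linearized} and Lemma \ref{lem.competitor} applied to $\pm\varphi$, the sequence $(p^n)$ is bounded in the dual of each $\Y_J$. By \eqref{eq.linearized} and \eqref{eq.conv}, each of its limit points in $\mathcal D'$ satisfies \eqref{eq.multiplier}, and it has zero spatial mean. The uniqueness of the pressure gives $p^n\to p$ in $\mathcal D'$.

We claim that $Z^n\to\nabla p$ in $\mathcal D'$. As $\bar\rho\to1$ in $\mathcal D'$, it suffices to show that $(\bar\rho-1)\nabla p^n\to0$. Let $\xi$ be a test vector field and $u:=\Delta^{-2d}\bar\rho$. Then
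\[
\Big|\int(\bar\rho-1)\,\xi\cdot\nabla p^n\D z\Big|=n\Big|\int\Delta^du\;\Delta^d(\xi\cdot\nabla u)\D z\Big|\le C_\xi\,n\|u\|_{H^{2d}}^2\le C_\xi\,n\|\bar\rho\|_*^2 ,
\]
because the only term containing $2d+1$ derivatives of $u$ equals $-\frac12\int(\Delta^du)^2\Div\xi$. The claim follows from \eqref{eq.conv}.

Lemma \ref{lem.Z} now gives $|\langle\nabla p,\xi\rangle|\le C(d,\bar\nu,\eps)\|\xi\|_{L^2_tL^\infty_z}$ when $\xi$ is supported in $(\eps,1-\eps)\times\T^d$. The space-time mollifications of $p$ have zero mean, so they are locally bounded in $L^2_tW^{1,1}_z$, hence in $L^2_tL^q_z$ for some $q>1$. Thus $p$ is a function, and \eqref{eq.BV} follows by lower semicontinuity of the $BV$ norm. \qed

\subsection{Proof of Theorem \ref{thm.BV}(ii)}
Fix $0<s<t<1$ and write $W=W_{st}$. Since $p$ is integrable on $[s,t]\times\T^d$, the variable $W$ is well defined in $L^1(R)$.

\emph{Step 1: Bounded variations of the density.} We show that \eqref{eq.multiplier} still holds if $\varphi$ is only bounded and vanishes at times outside $[s,t]$. We may assume that $H(Q|R)<\infty$. As in \cite{af09}, we regularize by a random translation.

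Let $\zeta\in\mathcal D(0,1)$ be equal to $1$ on $[s,t]$. Let $Q^\delta$ be the law of $(X_r+\delta\zeta(r)\xi)_r$, where $X$ has law $Q$ and $\xi$ is an independent standard Gaussian vector. Then $Q^\delta$ is compatible with $\gamma$ and has marginals $1+\theta_\delta*\varphi$. For fixed $\xi$, the Cameron--Martin formula shows that the translation changes $\nu H(Q|R)$ by $\delta\,\xi\cdot\E_Q\int\zeta'\D X+\frac{\delta^2}2|\xi|^2\int|\zeta'|^2$. The first term has zero mean in $\xi$. By convexity,
\[
\nu H(Q^\delta|R)\le\nu H(Q|R)+C\delta^2.
\]

Since $Q$ has a square integrable drift, $\theta_\delta*\varphi\in\Y_{[s,t]}$. The sequence $(p^n)$ is bounded in the dual of each $\Y_J$, so approximation by smooth functions gives $\iint p^n\,\theta_\delta*\varphi\to\iint p\,\theta_\delta*\varphi$. We apply \eqref{eq.linearized} to $Q^\delta$, and let $n\to\infty$ and then $\delta\to0$. This proves the claim.

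\emph{Step 2: Variations that fix the path outside $(s,t)$.} Let $\OO$ be the $\sigma$-field generated by $(X_r)_{r\notin(s,t)}$. Let $D:=\mathrm dP/\mathrm dR$ and $L:=\log D-W$, with values in $[-\infty,\infty)$. Given a rational $q$ and an integer $k\ge1$, set
\[
E:=\{L<q,\ D\le k\},\qquad E':=\{L>q,\ 1/k\le D\le k\},\qquad U:=\1_E\,R(E'|\OO)-\1_{E'}\,R(E|\OO).
\]
Then $|U|\le1$ and $\E_R[U|\OO]=0$. For $0<\lambda<1/k$, the measure $Q=(D+\lambda U)R$ is a probability that agrees with $P$ on $\OO$. Step 1 applies to it and gives
\[
\E_R\big[(D+\lambda U)\log(D+\lambda U)-D\log D\big]\ge\lambda\,\E_R[UW].
\]
Divide by $\lambda$ and let $\lambda\downarrow0$. By monotone convergence and $\E_R[U]=0$, we obtain $\E_R[U(L-q)]\ge0$, where the product is zero when $U=0$. But $U(L-q)<0$ wherever $U\ne0$. So $U=0$ almost surely, and $R(E|\OO)R(E'|\OO)=0$.

Letting $k\to\infty$, we get $R(L<q|\OO)\,R(L>q|\OO)=0$ for all rational $q$. The conditional law of $L$ given $\OO$ is therefore a Dirac mass, and \eqref{eq.FK} holds with $\mathsf A=e^L$. \qed

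\section{Link between \textsf{Br\"o} and a parabolic system}\label{sec.link}

\subsection{Statement of the result}
In this section and the next one we take $\nu=1$. The general case reduces to this one by the change of time $t\mapsto\nu t$, which preserves the form of \eqref{eq.FK} with the potential $\nu^{-2}p(t/\nu,z)$. The length of the time interval plays no role in the arguments.

We fix $\eps\in(0,1/30)$ and assume that $N\in L^1(\eps,1-\eps)$. From now on, constants depend only on $d$, $\eps$ and an upper bound for $\int_\eps^{1-\eps}N$.

\begin{Thm}\label{thm.system}
There are an open interval $I\supset(10\eps,1-10\eps)$, a probability space $(\I,\m)$, functions $\sigma$, $(a^i)_{i\in\I}$, $(b^i)_{i\in\I}$ and vector fields $\alpha,\beta$ on $I\times\T^d$ with the following properties, for $\m$-almost every $i$.
\begin{enumerate}[label=(\alph*)]
\item We have $C^{-1}\le\sigma,a^i,b^i\le C$. The fields $\alpha,\beta,\nabla a^i,\nabla b^i$ have norm at most $C$ in $L^2(I\times\T^d)$. The functions $\sigma,\sigma a^i,\sigma b^i$ are weakly continuous in time.
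\item In the sense of distributions,
\begin{gather}
\label{eq.ab}\partial_ta^i=\tfrac12\Delta a^i+\alpha\cdot\nabla a^i,\qquad-\partial_tb^i=\tfrac12\Delta b^i+\beta\cdot\nabla b^i,\\
\label{eq.closure}\frac1\sigma=\int a^ib^i\D\m,\quad\alpha=-\nabla\Delta^{-1}\Div\Big(\sigma\!\int b^i\nabla a^i\D\m\Big),\quad\beta=-\nabla\Delta^{-1}\Div\Big(\sigma\!\int a^i\nabla b^i\D\m\Big),\\
\label{eq.pressure}-\nabla p=\partial_t\beta+\tfrac12\Delta\beta+\tfrac12\nabla|\beta|^2 .
\end{gather}
\item Let $v:=(\beta-\alpha)/2$. Then $\partial_t\sigma+\Div(\sigma v)=0$, and for every convex $\Psi\in C^2(\R)$,
\begin{equation}\label{eq.renorm}
\partial_t\big(\sigma\Psi(a^i)\big)+\Div\Big(\sigma\Psi(a^i)v-\frac\sigma2\nabla\Psi(a^i)\Big)+\frac\sigma2\Psi''(a^i)|\nabla a^i|^2\le0 .
\end{equation}
The same inequality holds for $b^i$, with $(\partial_t,v)$ replaced by $(-\partial_t,-v)$.
\end{enumerate}
\end{Thm}

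The system \eqref{eq.ab}--\eqref{eq.closure} is closed. It resembles the formulation of the Navier--Stokes equations through the Weber formula \cite{con}. The main point of the theorem is the two-sided bound in (a), which comes from the bounds on the Feynman--Kac kernel proved below.

\subsection{Bounds on the Feynman--Kac kernel}
For $0<s<t<1$ and almost every $(x,y)$, set
\[
K_{st}(x,y):=h_{t-s}(y-x)\,\E_R\big[e^{W_{st}}\,\big|\,X_s=x,\ X_t=y\big]\in(0,\infty].
\]
Take four times $0<t_0<t_1<t_1'<t_0'<1$, and let $M$ be the measure $e^{W_{t_1t_1'}}R$ on paths defined on $[t_1,t_1']$. By \eqref{eq.FK} and the Markov property of $R$, there is a function $A\ge0$ such that $P=A(X_{t_0},X_{t_0'})e^{W_{t_0t_0'}}R$ on $[t_0,t_0']$. Hence, on $[t_1,t_1']$,
\begin{equation}\label{eq.PM}
P=\Big(\iint A(x,y)\,K_{t_0t_1}(x,X_{t_1})\,K_{t_1't_0'}(X_{t_1'},y)\D x\D y\Big)\,M .
\end{equation}

To justify computations we use the potential $p^\delta:=\theta_\delta*p$, which belongs to $L^2_{\rm loc}C^k$ for all $k$. We call $W^\delta,K^\delta,M^\delta$ the corresponding objects. Jensen's inequality gives
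\begin{equation}\label{eq.jensen}
e^{W^\delta(X)}\le\int e^{W(X-\xi)}\theta_\delta(\xi)\D\xi ,
\end{equation}
so $M^\delta$ is at most an average of translates of $M$. Let $F^\delta$ and $G^\delta$ be the solutions of
\begin{equation}\label{eq.FG}
\partial_tf=\tfrac12\Delta f+p^\delta f\qquad\text{and}\qquad-\partial_tg=\tfrac12\Delta g+p^\delta g,
\end{equation}
respectively, with $F^\delta(t_1)=1$ and $G^\delta(t_1')=1$. They are positive, smooth in space and of class $H^1$ in time. Set
\[
\sigma^\delta:=F^\delta G^\delta,\qquad\alpha^\delta:=\nabla\log F^\delta,\qquad\beta^\delta:=\nabla\log G^\delta,\qquad v^\delta:=(\beta^\delta-\alpha^\delta)/2 .
\]
The marginals of $M^\delta$ are $\sigma^\delta$. Once normalized, $M^\delta$ is a diffusion with drift $\beta^\delta$, and its time reversal has drift $\alpha^\delta$. We have $\partial_t\sigma^\delta+\Div(\sigma^\delta v^\delta)=0$. If $f$ and $g$ are any solutions of \eqref{eq.FG}, the quotients $a=f/F^\delta$ and $b=g/G^\delta$ solve \eqref{eq.ab} with the drifts $\alpha^\delta,\beta^\delta$. Equivalently,
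\begin{equation}\label{eq.quotients}
\sigma^\delta(\partial_ta+v^\delta\cdot\nabla a)=\tfrac12\Div(\sigma^\delta\nabla a),\qquad\sigma^\delta(\partial_tb+v^\delta\cdot\nabla b)=-\tfrac12\Div(\sigma^\delta\nabla b).
\end{equation}

Finally, for $t\in J:=[\eps,1-\eps]$, let
\[
\kappa(t):=\int_J\|h_{|r-t|}*p_r^-\|_{L^\infty}\D r .
\]
By Fubini's theorem, $\int_J\kappa\le2\int_JN$. We call a time $t\in J$ \emph{good} if $\kappa(t)\le1+\frac4\eps\int_JN$. The other times have measure at most $\eps/2$. So in every subinterval of $J$ of length $\eps$, the good times have measure at least $\eps/2$.

\begin{Lem}\label{lem.kernel}
If $s,t\in[5\eps,1-5\eps]$ are good and $t-s\ge3\eps$, then $C^{-1}\le K_{st}\le C$ almost everywhere.
\end{Lem}
\begin{proof}
\emph{Step 1: The lower bound.} Let $s,t\in J$ be good, with $t-s\ge\eps$. At time $r$, the Brownian bridge from $(s,x)$ to $(t,y)$ has density
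\[
\frac{h_{r-s}(z-x)\,h_{t-r}(y-z)}{h_{t-s}(y-x)}\le C\big(h_{r-s}(z-x)+h_{t-r}(y-z)\big),
\]
since one of $r-s$ and $t-r$ is at least $\eps/2$. The mean of $\int_s^tp^-(r,X_r)\D r$ under this bridge is thus at most $C(\kappa(s)+\kappa(t))$. The same holds for $p^\delta$, because $(p^\delta)^-\le\theta_\delta*p^-$. By Jensen's inequality,
\begin{equation}\label{eq.lower}
K_{st}\ge C^{-1}\qquad\text{and}\qquad K^\delta_{st}\ge C^{-1}.
\end{equation}

\emph{Step 2: The use of incompressibility.} Choose good times $t_0\in[\eps,2\eps]$, $t_1\in[3\eps,4\eps]$, $t_1'\in[1-4\eps,1-3\eps]$ and $t_0'\in[1-2\eps,1-\eps]$. As $P$ is incompressible and $p$ has zero mean, $\E_P[W_{t_0t_0'}]=0$. Consequently
\[
C\iint A\ \ge\ \E_R[A(X_{t_0},X_{t_0'})]=\E_P\big[e^{-W_{t_0t_0'}}\big]\ \ge\ 1 .
\]
With \eqref{eq.PM} and \eqref{eq.lower}, this gives $M\le CP$. So all the marginals of $M$ are bounded by $C$, and \eqref{eq.jensen} yields $F^\delta G^\delta\le C$. If $r\in[5\eps,1-5\eps]$ is good, then $F^\delta(r,z)=\int K^\delta_{t_1r}(x,z)\D x\ge C^{-1}$ by \eqref{eq.lower}, and likewise $G^\delta(r,z)\ge C^{-1}$. Therefore
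\begin{equation}\label{eq.good}
C^{-1}\le F^\delta,\ G^\delta,\ \sigma^\delta\le C\qquad\text{at all good times in }[5\eps,1-5\eps].
\end{equation}

\emph{Step 3: The upper bound.} Take $s,t$ as in the statement, and a good time $r\in[s+\eps,t-\eps]$. Let $f$ solve the first equation of \eqref{eq.FG}, starting at time $s$ from a smooth probability density. Set $a:=f/F^\delta$ and $Y:=\int\sigma^\delta a^2$. By \eqref{eq.quotients}, the integral $\int\sigma^\delta a$ is constant, hence at most $C$ by \eqref{eq.good} at time $s$. Also
\[
Y'=-\int\sigma^\delta|\nabla a|^2\le0 .
\]
Recall Nash's inequality on the torus: $\|a\|_{L^2}^{2+4/d}\le C\|a\|_{H^1}^2\|a\|_{L^1}^{4/d}$. With \eqref{eq.good}, it gives $Y^{1+2/d}\le C(Y-Y')$ at almost every good time. Hence, as long as $Y$ exceeds a large constant, the nondecreasing function $Y^{-2/d}$ has derivative at least $C^{-1}$ at these times. They have measure at least $\eps/2$ in $[s,r]$, so $Y(r)\le C$.

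By \eqref{eq.good} we get $\|f(r)\|_{L^2}\le C$. Letting $f(s)$ tend to a Dirac mass, we obtain $\|K^\delta_{sr}(x,\cdot)\|_{L^2}\le C$. Time reversal gives $\|K^\delta_{rt}(\cdot,y)\|_{L^2}\le C$, and so
\[
K^\delta_{st}(x,y)=\int K^\delta_{sr}(x,z)K^\delta_{rt}(z,y)\D z\le C .
\]
Since $W^\delta_{st}\to W_{st}$ in $L^1(R)$, Fatou's lemma along a subsequence gives $K_{st}\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.system}}
\emph{Step 1: Definition of $\sigma$, $a^i$ and $b^i$.} We use \eqref{eq.PM} again, this time with good times $t_0\in[5\eps,6\eps]$, $t_1\in[9\eps,10\eps]$, $t_1'\in[1-10\eps,1-9\eps]$ and $t_0'\in[1-6\eps,1-5\eps]$. Let $I:=(t_1,t_1')$. Since $\iint AK_{t_0t_0'}=1$, Lemma \ref{lem.kernel} shows that $\bar A:=\iint A$ lies in $[C^{-1},C]$. Take $\I:=\T^d\times\T^d$ and $\m:=A/\bar A$. For $i=(x,y)$, set
\[
a^i_*:=\bar A\,K_{t_0t_1}(x,\cdot),\qquad b^i_*:=K_{t_1't_0'}(\cdot,y).
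\]
These functions take values in $[C^{-1},C]$, and \eqref{eq.PM} reads $P=\big(\int a^i_*(X_{t_1})b^i_*(X_{t_1'})\D\m\big)M$. In particular the marginals $\sigma_t$ of $M$ take values in $[C^{-1},C]$. Define
\[
a^i(t,z):=\E_M[a^i_*(X_{t_1})\,|\,X_t=z],\qquad b^i(t,z):=\E_M[b^i_*(X_{t_1'})\,|\,X_t=z].
\]
The functions $\sigma,\sigma a^i,\sigma b^i$ are marginals of finite measures on continuous paths, so they are weakly continuous in time. As $M$ is Markov and $P$ is incompressible, $\sigma\int a^ib^i\D\m=1$.

\emph{Step 2: Convergence of the regularized quantities.} Define $a^{i,\delta},b^{i,\delta}$ by the same formulas, with $M^\delta$ in place of $M$. They are the quotients by $F^\delta$ and $G^\delta$ of the solutions of \eqref{eq.FG} with data $a^i_*$ and $b^i_*$.

Write $W=W_{t_1t_1'}$. We have $W^\delta\to W$ in $L^1(R)$. By \eqref{eq.jensen}, $\sigma^\delta\le C$ and the mass of $M^\delta$ is at most that of $M$. Scheff\'e's lemma then shows that $M^\delta\to M$ in total variation. Hence $\sigma^\delta$, $\sigma^\delta a^{i,\delta}$ and $\sigma^\delta b^{i,\delta}$ converge in $L^1$. As $\sigma\ge C^{-1}$, the bounded functions $\sigma^\delta,a^{i,\delta},b^{i,\delta}$ converge in measure to $\sigma,a^i,b^i$.

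Since $p^\delta$ has zero mean,
\[
\frac12\int_I\!\int|\beta^\delta|^2=\int\log G^\delta(t_1)\le\log\int G^\delta(t_1)\le C,
\]
and the same bound holds for $\alpha^\delta$. Multiplying the regularized equations \eqref{eq.ab} by $a^{i,\delta}$ and $b^{i,\delta}$, we bound $\nabla a^{i,\delta}$ and $\nabla b^{i,\delta}$ by $C$ in $L^2$. So these gradients converge weakly to $\nabla a^i$ and $\nabla b^i$.

The drifts converge strongly. Let $\widehat M$ and $\widehat M^\delta$ be the normalized measures. Since $\sigma$ is bounded, $\widehat M$ has finite entropy, and therefore a drift $V$. By \eqref{eq.girsanov},
\[
\frac12\E_{\widehat M}\int_I|V_t-\beta^\delta(t,X_t)|^2\D t\le H(\widehat M|\widehat M^\delta)\le\E_{\widehat M}[W-W^\delta]\le C\|p-p^\delta\|_{L^1(I\times\T^d)}\to0 .
\]
As $\sigma\ge C^{-1}$, the family $(\beta^\delta)$ is Cauchy in $L^2(I\times\T^d)$. By time reversal, so is $(\alpha^\delta)$. Their limits $\beta$ and $\alpha$ are gradients of periodic functions.

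\emph{Step 3: The equations.} These convergences give \eqref{eq.ab}, the continuity equation and $\nabla\sigma=\sigma(\alpha+\beta)$. They also give \eqref{eq.pressure}, which for $\delta>0$ is the gradient of the equation satisfied by $\log G^\delta$. By \eqref{eq.quotients}, the regularized quantities satisfy \eqref{eq.renorm} with equality, and the inequality follows by weak lower semicontinuity. Again by \eqref{eq.quotients}, we obtain in the limit
\[
\partial_t(\sigma a^ib^i)+\Div\Big(\sigma a^ib^iv+\frac\sigma2(a^i\nabla b^i-b^i\nabla a^i)\Big)=0 .
\]
We integrate this equation with respect to $\m$, and we take the gradient of $\sigma\int a^ib^i\D\m=1$. This yields
\[
\Div\Big(\beta-\alpha+\sigma\int(a^i\nabla b^i-b^i\nabla a^i)\D\m\Big)=0,\qquad\beta+\alpha+\sigma\int(a^i\nabla b^i+b^i\nabla a^i)\D\m=0 .
\]
These two identities determine $\Div\alpha$ and $\Div\beta$. Since $\alpha$ and $\beta$ are gradients, \eqref{eq.closure} follows. \qed

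\section{Regularity for the parabolic system}\label{sec.reg}
We now prove that the functions of Theorem \ref{thm.system} are smooth. We view them as periodic functions on $\R^d$. We write $\fint$ for averages, $B_r(z_0)$ for balls, and $B_r=B_r(0)$. We set
\[
e:=\int\big(|\nabla a^i|^2+|\nabla b^i|^2\big)\D\m(i).
\]
The properties used below are invariant under time reversal, provided $a^i$ and $b^i$ are exchanged and $v$ changes sign. It is therefore enough to estimate the oscillation of $a^i$.

\subsection{The drift in moving frames}
For a ball $B$ and a fixed time, let $\omega(B):=\big(\fint_B|v-\fint_Bv|^2\big)^{1/2}$. We claim that for almost every time, all $z_0$ and all $r>0$,
\begin{equation}\label{eq.CZ}
\omega(B_r(z_0))\le C\sum_{k\ge0}2^{-k/2}\Big(\fint_{B_{2^kr}(z_0)}e\Big)^{1/2}.
\end{equation}
Indeed, by \eqref{eq.closure}, $v=\nabla\Phi$ with $\Delta\Phi=\Div j$ and $|j|^2\le Ce$. Let $\Phi'$ be harmonic in $B_r(z_0)$, with the same boundary values as $\Phi$. Then $\int|v-\nabla\Phi'|^2\le\int|j|^2$ on this ball. The interior estimates for the harmonic field $\nabla\Phi'$ give, for $\theta\le1/2$,
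\[
\omega(B_{\theta r}(z_0))\le C\theta\,\omega(B_r(z_0))+C\theta^{-d/2}\Big(\fint_{B_r(z_0)}e\Big)^{1/2}.
\]
We fix a dyadic $\theta$ with $C\theta\le\theta^{1/2}$ and iterate towards large radii, where $\omega$ stays bounded by periodicity. This proves \eqref{eq.CZ}.

Let $(t_*,z_*)$ be a point and $\lambda>0$ a scale with $[t_*-\lambda^2,t_*]\subset I$. The field $z\mapsto\fint_{B_\lambda(z)}v_t$ is continuous, and its uniform norm is square integrable in time. By Carath\'eodory's theorem, there is an $H^1$ curve $x_\lambda$ on this interval such that
\[
\dot x_\lambda(t)=\fint_{B_\lambda(x_\lambda(t))}v_t,\qquad x_\lambda(t_*)=z_* .
\]
The \emph{frame of scale $\lambda$} at $(t_*,z_*)$ is given by the variables $(t',z')\in(-1,0)\times\R^d$, where $t=t_*+\lambda^2t'$ and $z=x_\lambda(t)+\lambda z'$. In this frame, $v$ is replaced by $\lambda(v-\dot x_\lambda)$ and $e$ by $\lambda^2e$. The pointwise bounds in (a), property (c) and estimate \eqref{eq.CZ} are unchanged. In addition, $\fint_{B_1}v=0$ for almost every time. The next three lemmas are stated in such a frame, with the primes dropped. Their constants do not depend on the frame.

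\begin{Lem}\label{lem.morrey}
For all $s\in(0,1]$, all $z_0\in B_2$ and all intervals $I'\subset(-1,0)$ of length at most $s^2$,
\[
\int_{I'}\fint_{B_s(z_0)}|v|^2\le C\log^4(4/s)\le Cs^{-1/4}.
\]
\end{Lem}
\begin{proof}
Take $\Psi(u)=u^2$ in \eqref{eq.renorm} and in its analogue for $b^i$. Test against the square of a spatial cutoff between $B_r(z_0)$ and $B_{2r}(z_0)$, and integrate over an interval $I'$ of length at most $r^2$. Since $\sigma,a^i,b^i$ are bounded, the terms at the ends of $I'$ are at most $Cr^d$. After absorbing the cross term and integrating with respect to $\m$, we get
\begin{equation}\label{eq.cacc}
\int_{I'}\fint_{B_r(z_0)}e\le C+C\,\frac{|I'|^{1/2}}r\Big(\int_{I'}\fint_{B_{2r}(z_0)}|v|^2\Big)^{1/2}.
\end{equation}

\emph{Step 1: Large scales.} Let $E:=\sup_{r\ge1}\int_{-1}^0\fint_{B_r}e$, which is finite by periodicity. By \eqref{eq.CZ}, $\|\omega(B_r)\|_{L^2(-1,0)}\le C\sqrt E$ for $r\ge1$. We compare the averages of $v$ on consecutive dyadic balls, starting from $\fint_{B_1}v=0$, and find
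\[
\Big(\int_{-1}^0\fint_{B_r}|v|^2\Big)^{1/2}\le C\log(2r)\sqrt E,\qquad r\ge1 .
\]
Then \eqref{eq.cacc} gives $E\le C+C\sqrt E$. So $E\le C$, and $\int_{-1}^0\int_{B_4}|v|^2\le C$.

\emph{Step 2: Small scales.} Fix $s,z_0,I'$ as in the statement, and let $E':=\sup_{r\ge s}\int_{I'}\fint_{B_r(z_0)}e<\infty$. By Step 1, the radii $r\ge1$ contribute at most $C$. Comparing averages from radius $2$ downwards, we get from \eqref{eq.CZ} and Step 1
\begin{equation}\label{eq.small}
\Big(\int_{I'}\fint_{B_r(z_0)}|v|^2\Big)^{1/2}\le C+C\log(4/s)\sqrt{E'},\qquad s\le r\le2 .
\end{equation}
Now \eqref{eq.cacc} for $s\le r\le1$ gives $E'\le C+C\log(4/s)\sqrt{E'}$. Hence $E'\le C\log^2(4/s)$, and we conclude by \eqref{eq.small} with $r=s$.
\end{proof}

\subsection{Decay of the oscillation}
For a point $\mathsf x=(t_0,z_0)$, let $\Cyl_s(\mathsf x):=(t_0-s^2,t_0)\times B_s(z_0)$, and let $\Cyl_s:=\Cyl_s(0,0)$. In this subsection $u$ is any affine function of some $a^i$, so that it satisfies \eqref{eq.renorm}.

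Let $\ell=\Psi(u)$, and let $\eta(z)\ge0$ be a Lipschitz weight with compact support. Set $\bar\ell(t):=\int\sigma\eta\ell/\int\sigma\eta$. By \eqref{eq.renorm} and the continuity equation, $\bar\ell$ has bounded variation and, in the sense of measures,
\begin{equation}\label{eq.mean}
\Big(\int\sigma\eta\Big)\bar\ell\,'+\frac12\int\sigma\eta\,\Psi''(u)|\nabla u|^2\le\int\sigma\Big((\ell-\bar\ell)v-\frac12\nabla\ell\Big)\cdot\nabla\eta .
\end{equation}
By approximation, \eqref{eq.renorm} holds for $\Psi(u)=(u-k)_+^2$. Likewise, \eqref{eq.mean} holds for $\Psi(u)=(u-k)_+$ once the term containing $\Psi''$ is dropped.

\begin{Lem}\label{lem.DG}
There is $\delta_1>0$ with the following property. If $u\le1$ on $\Cyl_{1/2}$ and $|\{u>0\}\cap\Cyl_{1/2}|\le\delta_1$, then $u\le1/2$ almost everywhere on $\Cyl_{1/4}$.
\end{Lem}
\begin{proof}
We run De Giorgi's iteration, with a covering argument in place of the Sobolev inequality. Let $\mu:=(1+|v|)\D t\D z$, and for $n\ge0$ let
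\[
u_n:=(u-\tfrac12+2^{-n-1})_+,\quad r_n:=\tfrac14+2^{-n-2},\quad s_n:=2^{-n-4},\quad U_n:=\mu(\{u_n>0\}\cap\Cyl_{r_n}).
\]
Note that $r_n-s_n=r_{n+1}+s_n$. Let $\pi_n:=(|\nabla u_n|^2+s_n^{-2}u_n^2)\D t\D z$. We test \eqref{eq.renorm} for $u_n^2$ against the square of a cutoff between $\Cyl_{r_n-s_n}$ and $\Cyl_{r_n}$. As $u_n\le1$, this gives
\begin{equation}\label{eq.pi}
\pi_n(\Cyl_{r_n-s_n})\le C4^nU_n .
\end{equation}

\emph{Step 1: A pointwise estimate.} Let $\mathsf x=(t_0,z_0)\in\Cyl_{r_{n+1}}$ and $s\le s_n$, so that $\Cyl_s(\mathsf x)\subset\Cyl_{r_n-s_n}$. Let $m(s)$ be the average of $u_n$ over $(t_0-s^2,t_0-s^2/4)\times B_s(z_0)$. We claim that
\begin{equation}\label{eq.poincare}
m(s/2)\le m(s)+Cs^{-\frac d2-\frac18}\,\pi_n(\Cyl_s(\mathsf x))^{1/2}.
\end{equation}
We use \eqref{eq.mean} with $\ell=u_n$ and a cutoff $\eta$ between $B_{s/2}(z_0)$ and $B:=B_s(z_0)$. Since $\sigma$ is bounded above and below, Poincar\'e's inequality gives $\|u_n-\bar\ell\|_{L^2(B)}\le Cs\|\nabla u_n\|_{L^2(B)}$. So
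\[
\bar\ell\,'\le Cs^{-d}\|\nabla u_n\|_{L^2(B)}\big(\|v\|_{L^2(B)}+s^{\frac d2-1}\big).
\]
By Lemma \ref{lem.morrey}, the total increase of $\bar\ell$ on $(t_0-s^2,t_0)$ is at most the last term of \eqref{eq.poincare}. By Poincar\'e's inequality again, $m(s)$ and $m(s/2)$ differ from the averages of $\bar\ell$ over their respective time intervals by at most $Cs^{-d/2}\pi_n(\Cyl_s(\mathsf x))^{1/2}$. The time interval of $m(s/2)$ comes after that of $m(s)$, and \eqref{eq.poincare} follows.

For almost every $\mathsf x$ we have $m(s)\to u_n(\mathsf x)$ as $s\to0$. Also $m(s_n)\le Cs_n^{-d/2}\pi_n(\Cyl_{s_n}(\mathsf x))^{1/2}$. Summing over the dyadic radii $s\le s_n$, we obtain
\[
u_n(\mathsf x)\le C\sum_ss^{-\frac d2-\frac18}\,\pi_n(\Cyl_s(\mathsf x))^{1/2}.
\]
If $u_{n+1}(\mathsf x)>0$, the left-hand side exceeds $2^{-n-2}$. Since $\sum_ss^{1/8}\le C$, there is then a radius $s\le s_n$ such that
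\begin{equation}\label{eq.radius}
s^{d+\frac12}\le C4^n\,\pi_n(\Cyl_s(\mathsf x)).
\end{equation}

\emph{Step 2: The covering.} The cylinder $\Cyl_s(\mathsf x)$ is a ball of radius $s$ for the distance $\max(|z-z'|,\sqrt{2|t-t'|})$, and its closure contains $\mathsf x$. By Vitali's lemma, there are disjoint cylinders satisfying \eqref{eq.radius}, of radii $\varrho_j$, whose dilates by a factor $6$ cover almost all of $\{u_{n+1}>0\}\cap\Cyl_{r_{n+1}}$. By Lemma \ref{lem.morrey} and the Cauchy--Schwarz inequality, the part of the $j$-th dilate that lies in $\Cyl_{1/2}$ has $\mu$-measure at most $C\varrho_j^{d+7/8}$. Let $q:=(d+\frac78)/(d+\frac12)>1$. By \eqref{eq.radius} and \eqref{eq.pi},
\[
U_{n+1}\le C\sum_j\varrho_j^{d+\frac78}\le C\Big(\sum_j\varrho_j^{d+\frac12}\Big)^q\le C(16^nU_n)^q .
\]
Lemma \ref{lem.morrey} also gives $U_0\le C\sqrt{\delta_1}$. So $U_n\to0$ if $\delta_1$ is small enough, which proves the lemma.
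\end{proof}

\begin{Lem}\label{lem.osc}
There is $\delta_2>0$ such that the essential oscillations satisfy $\osc_{\Cyl_{1/4}}a^i\le(1-\delta_2)\osc_{\Cyl_1}a^i$.
\end{Lem}
\begin{proof}
We follow the logarithmic argument of Nash \cite{nash} and Moser \cite{moser}. We may assume that $a^i$ is not constant on $\Cyl_1$. Let $u$ be an affine function of $a^i$ with infimum $0$ and supremum $1$ on $\Cyl_1$. Up to replacing $u$ by $1-u$, we have $u\ge1/2$ on at least half of $(-1,-\frac12)\times B_{1/2}$. So there is a set $T\subset(-1,-\frac12)$, of measure at least $1/6$, of times at which $u\ge1/2$ on at least a quarter of $B_{1/2}$.

For $\tau\in(0,\frac12)$, let $\ell:=\log\frac2{u+\tau}$. On $\Cyl_1$, this is a nonnegative convex function $\Psi$ of $u$, and $\Psi''(u)|\nabla u|^2=|\nabla\ell|^2$. Take $\eta:=(1-|z|)_+^2$, so that $|\nabla\eta|\le2\sqrt\eta$. The weighted Poincar\'e inequality of \cite{moser} states that $\inf_{k\in\R}\int\eta(\ell-k)^2\le C\int\eta|\nabla\ell|^2$. As $\sigma$ is bounded above and below, it implies $\int\eta(\ell-\bar\ell)^2\le C\int\eta|\nabla\ell|^2$. Then \eqref{eq.mean} and Young's inequality give
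\begin{equation}\label{eq.riccati}
\bar\ell\,'+C^{-1}\int_{B_{1/2}}(\ell-\bar\ell)^2\le g(t):=C\Big(1+\int_{B_1}|v|^2\Big).
\end{equation}
Here $\int_{-1}^0g\le C$ by Lemma \ref{lem.morrey}, and the constants do not depend on $\tau$.

The function $Y(t):=\bar\ell(t)-\log4-\int_{-1}^tg$ is nonincreasing. Since $\ell\le\log4$ where $u\ge1/2$, we have $Y'\le-C^{-1}Y_+^2$ almost everywhere on $T$. If $Y(t)>0$ for some $t>-\frac12$, then $1/Y$ is nondecreasing up to time $t$, with derivative at least $C^{-1}$ on $T$. In all cases $Y\le C$ on $(-\frac12,0)$, so $0\le\bar\ell\le C$ there.

Integrating \eqref{eq.riccati} over $(-\frac12,0)$ now gives $\iint_{\Cyl_{1/2}}\ell^2\le C$. Hence $|\{u<\tau\}\cap\Cyl_{1/2}|\le C/\log^2\tau$. We fix $\tau$ so that this is at most $\delta_1$, and apply Lemma \ref{lem.DG} to $1-u/\tau$. We obtain $u\ge\tau/2$ on $\Cyl_{1/4}$.
\end{proof}

\subsection{H\"older continuity}
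We return to the original variables. Let $I_0$ be the set of times of $I$ at distance more than $\eps/2$ from its ends.

\begin{Lem}\label{lem.holder}
There is $\chi\in(0,1)$ such that $\|a^i_t\|_{C^\chi(\T^d)}+\|b^i_t\|_{C^\chi(\T^d)}\le C$ for $\m$-almost every $i$ and all $t\in I_0$.
\end{Lem}
\begin{proof}
Fix $t_*\in I_0$ and $z_*$. For $\lambda^2\le\eps/2$, let $\mathcal T_\lambda$ be the tube that becomes $\Cyl_1$ in the frame of scale $\lambda$ at $(t_*,z_*)$. We show that for a small constant $\theta$, the tube $\mathcal T_{\theta\lambda}$ lies in the cylinder $\Cyl_{1/4}$ of this frame.

Seen in this frame, $\mathcal T_{\theta\lambda}$ is the set $\{-\theta^2<t<0,\ |z-y(t)|<\theta\}$, where $y(0)=0$ and $\dot y=\fint_{B_\theta(y)}v$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the last time in $[-\theta^2,\tau_j)$ at which $|y-y(\tau_j)|=\theta$, if there is one. As long as $|y(\tau_j)|\le1$, Lemma \ref{lem.morrey} gives
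\[
\theta^2\le(\tau_j-\tau_{j+1})\int_{\tau_{j+1}}^{\tau_j}2^d\fint_{B_{2\theta}(y(\tau_j))}|v|^2\le C(\tau_j-\tau_{j+1})\log^4(4/\theta).
\]
So there are at most $C\log^4(4/\theta)$ such steps. For small $\theta$, it follows that $|y|\le C\theta\log^4(4/\theta)\le1/8$ on $[-\theta^2,0]$. This proves the inclusion.

By Lemma \ref{lem.osc}, $\osc_{\mathcal T_{\theta\lambda}}a^i\le(1-\delta_2)\osc_{\mathcal T_\lambda}a^i$. Iterating, we find $\chi\in(0,1)$ such that $\osc_{\mathcal T_\lambda}a^i\le C\lambda^\chi$ for $\lambda=\theta^k\sqrt{\eps/2}$ and all $k\ge0$. Since $\sigma$ and $\sigma a^i$ are weakly continuous in time, upper and lower bounds for $a^i$ on $\mathcal T_\lambda$ remain valid on $\{t_*\}\times B_{\lambda/2}(z_*)$. As $z_*$ is arbitrary, the estimate for $a^i$ follows. The estimate for $b^i$ is obtained by time reversal.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{thm.criterion} and \ref{thm.main}}
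Below, ``bounded'' means bounded on each compact subinterval of $I_0$, uniformly in $i$. The constants also depend on this subinterval and on the exponents involved.

\emph{Step 1: Integrability of the gradients.} Suppose that $\nabla a^i$ and $\nabla b^i$ are bounded in $L^q_{t,z}$ for some $q\in[2,\infty)$. This is true for $q=2$. By \eqref{eq.closure} and the Calder\'on--Zygmund inequality, $\alpha$ and $\beta$ are bounded in $L^q_{t,z}$. For small $\tau$, Duhamel's formula for \eqref{eq.ab} reads
\[
\nabla a^i_t=\nabla h_\tau*a^i_{t-\tau}+\int_0^\tau\nabla h_r*(\alpha\cdot\nabla a^i)_{t-r}\D r .
\]
By Lemma \ref{lem.holder}, the first term is at most $C_0\tau^{(\chi-1)/2}$ everywhere. Since $\|\nabla h_r\|_{L^1}\le Cr^{-1/2}$, the second has norm at most $C\tau^{1/2}$ in $L^{q/2}_{t,z}$. By Chebyshev's inequality, locally in time,
\[
\big|\{|\nabla a^i|>2C_0\tau^{(\chi-1)/2}\}\big|\le C\tau^{q(2-\chi)/4}.
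\]
So $\nabla a^i$ is bounded in weak $L^{q'}$, where $q'=q\frac{2-\chi}{2-2\chi}>q(1+\frac\chi2)$. It is thus bounded in $L^{q(1+\chi/2)}$, and so is $\nabla b^i$. By induction, both gradients are bounded in $L^q_{t,z}$ for every finite $q$.

\emph{Step 2: Higher derivatives.} Suppose that for some $k\ge1$, the functions $a^i,b^i$ are bounded in $L^q_tW^{k,q}_z$ for all finite $q$. By \eqref{eq.closure}, the same holds for $\sigma$. The fields $\alpha,\beta$ and the products $\alpha\cdot\nabla a^i$, $\beta\cdot\nabla b^i$ are then bounded in $L^q_tW^{k-1,q}_z$ for all finite $q$. The interior $L^q$ estimates for the heat equation give the same hypothesis with $k+1$ in place of $k$. So it holds for every $k$.

Next, suppose that the time derivatives of $a^i,b^i$ up to some order are bounded in all these spaces. By \eqref{eq.closure}, so are those of $\sigma,\alpha,\beta$, and \eqref{eq.ab} gives one more time derivative. By Sobolev embedding, $\beta$ is therefore bounded in $C^k_{t,z}$ for every $k$. By \eqref{eq.pressure}, the same holds for $\nabla p$, and hence for $p$, which has zero mean. Since $I_0\supset[11\eps,1-11\eps]$ and $\eps$ is arbitrarily small, Theorem \ref{thm.criterion} is proved.

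\emph{Step 3: The case $d\le3$.} Lemma \ref{lem.kato} gives $N(t)\le C\|p_t^-\|_{BV}\le C\|p_t\|_{BV}$. By \eqref{eq.BV}, the integral $\int_\eps^{1-\eps}N$ is then bounded by a constant depending only on $\nu$ and $\eps$. So Theorem \ref{thm.main} follows from Theorem \ref{thm.criterion}. \qed

\section{The equations satisfied by the phases}\label{sec.phases}
We finally prove Corollary \ref{cor.phases}, for arbitrary $\nu>0$. By Theorems \ref{thm.main} and \ref{thm.criterion}, $p$ is smooth. So the kernels $K_{st}$ are smooth and positive for $0<s<t<1$. We use the known fact that $P^{x,y}$ is Markov for $\gamma$-almost every $(x,y)$; see \cite[Section~3]{aclz} or \cite[Section~3.2]{bar}.

Fix rational times $0<s_0<t_0<1$, and condition \eqref{eq.FK} on the endpoints. By the Markov property of $R$, for $\gamma$-almost every $(x,y)$ there is a function $A\ge0$ such that $P^{x,y}=A(X_{s_0},X_{t_0})e^{W_{s_0t_0}}R$ on $[s_0,t_0]$. For $r\in(s_0,t_0)$, the triple $(X_{s_0},X_r,X_{t_0})$ then has density
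\[
A(z_1,z_3)\,K_{s_0r}(z_1,z_2)\,K_{rt_0}(z_2,z_3).
\]
The variables $X_{s_0}$ and $X_{t_0}$ are independent given $X_r$, and the kernels are positive. Hence $A(z_1,z_3)=f_0(z_1)g_0(z_3)$ for some nonnegative functions $f_0,g_0$. They are integrable because $K_{s_0t_0}$ is bounded below.

Let $f$ and $g$ be the solutions of
\[
\partial_tf=\frac\nu2\Delta f+\frac p\nu f,\quad f_{s_0}=f_0,\qquad\qquad-\partial_tg=\frac\nu2\Delta g+\frac p\nu g,\quad g_{t_0}=g_0 .
\]
They are smooth and positive in $(s_0,t_0)\times\T^d$. The density of $P^{x,y}$ is $\rho=fg$, and its current velocity is $c=\frac\nu2\nabla\log(g/f)$. The functions $\psi=\nu\log f$ and $\phi=\nu\log g$ satisfy \eqref{eq.HJ} and \eqref{eq.FP} with $p$ in place of $p^n$. This gives \eqref{eq.phases}.

On any interval $[s,t]\subset(s_0,t_0)$, we have $P^{x,y}=f_s(X_s)\,e^{W_{st}}\,g_t(X_t)\,R$. If $Q$ has marginals $\rho_s$ and $\rho_t$ at times $s$ and $t$, it follows that
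\[
\nu H(Q|R)-\E_Q\int_s^tp(r,X_r)\D r=\nu H(Q|P^{x,y})+\nu\int\rho_s\log f_s+\nu\int\rho_t\log g_t .
\]
The right-hand side is minimal exactly when $Q=P^{x,y}$. Since only countably many pairs $(s_0,t_0)$ are needed, the corollary is proved. \qed

\end{document}
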